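\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
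\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\HH}{HH}

\title[Rigidity and non-existence of windows]{Rigidity and non-existence of windows for flops and Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study arbitrary window subcategories over singular Cox rings. For a flop of smooth varieties of any dimension, we prove that every window for one side consists of perfect complexes and is also a window for the other side. We deduce that a threefold flop of an irreducible curve admits a window if and only if it has length one, and that the Abuaf, Grassmannian and stratified Mukai flops admit none over their Cox rings. We also exhibit a smooth weak Fano fivefold of Picard rank two which has no window over its Cox ring. This ring is Gorenstein of codimension three, while a smooth Mori dream space whose Cox ring is a complete intersection always has a window.
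\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a ring graded by the characters of a torus $G$, and let $X$ be an open substack of $[\Spec R/G]$. A \emph{window} for $X$ is a full triangulated subcategory $W$ of the bounded derived category $D(R)$ of graded modules such that restriction
\[
W\longrightarrow D(X)
\]
is an equivalence. Windows entered geometry through work of Herbst--Hori--Page \cite{HHP} and Segal \cite{Se1}. When $\Spec R$ is smooth and $X$ is a GIT quotient, Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK} construct them by grade restriction rules. When $R$ is the Cox ring of a toric variety there is also the Cox window of \cite{Cox}. Favero--Sapronov--Stevanovich \cite{FSS} recently showed that the Cox window need not arise from any grade restriction rule. So the failure of such rules does not by itself exclude the existence of a window.

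This matters because Cox rings are usually singular outside toric geometry. By an observation of Reid (see \cite{Th}), the two sides $X_\pm$ of any flop are the two GIT quotients of the ring
\[
R=\bigoplus_{n\in\Z}H^0(X_+,L^n),
\]
where $L$ is relatively ample on $X_+$ and antiample on $X_-$. We call $R$ the Cox ring of the flop. A common window for $X_+$ and $X_-$ gives the equivalence $D(X_+)\simeq D(X_-)$ conjectured by Bondal--Orlov \cite{BO}, and this has motivated much work on singular $R$. Orlov \cite{Or} constructs windows for positively graded Gorenstein rings. With weights of both signs, windows are obtained under conditions on the singularities in \cite{HL,CF,Y2}. Without such conditions, the constructions of Ballard--Diemer--Favero \cite{BDF} and Yeung \cite{Y2} take values in complexes which need not be bounded.

Each of these works studies a particular construction. We ask instead whether a window of \emph{any} kind exists. Our first result is that all windows for flops are strongly constrained. Flops are taken between smooth varieties over an affine base; see Definition~\ref{def:flop}.

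\begin{theorem}[= Theorem~\ref{thm:rigid}]\label{intro:rigid}
Let $R$ be the Cox ring of a flop $X_+\dashrightarrow X_-$. Every window for $X_+$ consists of perfect complexes and is also a window for $X_-$.
\end{theorem}

Thus a window for one side alone already implies the Bondal--Orlov conjecture for that flop. On the other hand, perfect complexes over $R$ are built from line bundles, which obstructs the existence of windows. In dimension three we obtain a complete answer.

\begin{theorem}[see Theorem~\ref{thm:threefold}]\label{intro:threefold}
A threefold flop admits a window if and only if every exceptional fibre is an irreducible curve of length one on which $L$ has degree one.
\end{theorem}

In other words, windows exist only for Atiyah flops and Reid's pagodas. They do not exist for flops of lengths $2,\dots,6$, although these are derived equivalences by Bridgeland's theorem \cite{Br}. Many standard flops in higher dimensions are also excluded.

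\begin{theorem}[see Corollary~\ref{cor:bundle} and Example~\ref{ex:flops}]\label{intro:examples}
The Abuaf flop has no window over its Cox ring, on either side. The same holds for the Grassmannian and stratified Mukai flops of $\operatorname{Gr}(r,n)$ with $2\le r\le n-2$.
\end{theorem}

Segal \cite{Se2} asked for a proof by variation of GIT of the derived equivalence for the Abuaf flop. Theorem~\ref{intro:examples} shows that windows over its Cox ring cannot give one. Grassmannian flops do have windows in their nonabelian presentation \cite{DS}, so existence depends on the presentation.

We then turn to projective varieties. Smooth projective toric varieties have windows over their Cox rings, and by Orlov's theorem so do smooth projective varieties of Picard rank one with Gorenstein Cox ring. One might expect a common generalization to Mori dream spaces. There is none.

\begin{theorem}[see Theorem~\ref{thm:mds}]\label{intro:mds}
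There is a smooth projective weak Fano fivefold of Picard rank two, with Gorenstein Cox ring of codimension three, which has no window over its Cox ring.
\end{theorem}

The codimension is as small as possible among Gorenstein Cox rings. Indeed, those of codimension at most two are complete intersections, and we show in Proposition~\ref{prop:ci} that every smooth torus quotient of a complete intersection has a window. That proposition is a short application of known results on matrix factorizations. We do not know whether, in every dimension, a flop with a window must have a Cox ring which is locally a complete intersection.

The proof of Theorem~\ref{intro:rigid} starts from Yeung's duality \cite{Y1} between local cohomology along the two unstable loci. We use it to split each morphism in a window into a part which factors through a perfect complex and a part which vanishes on $X_-$. The second part is zero because $D(X_+)$ is indecomposable. Theorems~\ref{intro:threefold} and~\ref{intro:examples} follow by passing to $K_0$ and to Hochschild homology. Theorem~\ref{intro:mds} needs a different argument, since a window for a projective variety need not localize near a flopping locus. There we show that a window would force the diagonal of a certain Hilbert series to be rational, and we rule this out by a positivity argument on the unit torus.

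The paper has four further sections. In \S\ref{sec:flops} we set up flops and their Cox rings. We prove Theorem~\ref{intro:rigid} in \S\ref{sec:rigid}, and Theorems~\ref{intro:threefold} and~\ref{intro:examples} in \S\ref{sec:obstructions}. Mori dream spaces are treated in \S\ref{sec:mds}.

\section{Background on flops and graded rings}\label{sec:flops}

In this section we fix notation and record two facts about the Cox ring of a flop. Both are essentially contained in \cite{Y1}. We prove them in the form that we need.

We work over $\C$. For a scheme or stack $X$, we write $D(X)$ for the bounded derived category of coherent sheaves. For a graded noetherian ring $R$, we write $D(R)$ and $D^-(R)$ for the bounded and bounded above derived categories of finitely generated graded modules. The thick subcategory generated by the twists of $R$ is $\Perf(R)$. Tensor products and the graded internal Hom, written $\uHom$, are derived. The cohomology of $\uHom$ is $\uExt$, and its degree zero part is $\Ext$. We put $M^\vee=\uHom(M,R)$.

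\subsection{The Cox ring of a flop}

\begin{definition}\label{def:flop}
A \emph{flop} consists of small projective birational morphisms $f_\pm\colon X_\pm\to\Spec R_0$ onto a normal affine variety and a line bundle $L$ on $X_+$, such that:
\begin{enumerate}[(i)]
\item $X_+$ and $X_-$ are smooth of dimension $d$, with trivial canonical bundles;
\item $L$ is ample on $X_+$, and its strict transform, again written $L$, is antiample on $X_-$.
\end{enumerate}
Its \emph{Cox ring} is $R=\bigoplus_{n\in\Z}H^0(X_+,L^n)=\bigoplus_{n\in\Z}H^0(X_-,L^n)$.
\end{definition}

The ring $R$ is a finitely generated normal domain. Let $I_+$ and $I_-$ be the ideals generated by the elements of positive and of negative degree. Then $U_\pm=\Spec R\setminus V(I_\pm)$ is the $\Gm$-torsor over $X_\pm$ associated to $L$. Conversely, any normal graded domain which presents the flop in this way, with unstable loci of codimension at least two, is of this form.

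Write $R\Gamma_\pm$ for local cohomology along $I_\pm$. For any complex $B$ of graded modules there are exact triangles
\begin{equation}\label{eq:triangle}
(R\Gamma_\pm B)_n\longrightarrow B_n\longrightarrow R\Gamma(X_\pm,B|_{X_\pm}\otimes L^n).
\end{equation}

\subsection{Duality across the wall}

Let $\omega^\bullet$ be the graded dualizing complex of $R$.

\begin{lemma}\label{lem:duality}
For $B\in D^-(R)$ and $n\in\Z$,
\[
\bigl(R\Gamma_+\uHom(B,\omega^\bullet)\bigr)_n=0\iff (R\Gamma_-B)_{-n}=0 .
\]
The same holds with $R\Gamma_+$ and $R\Gamma_-$ exchanged.
\end{lemma}

\begin{proof}
Choose a graded surjection $S=P[x_1,\dots,x_a,y_1,\dots,y_b]\to R$, where $P$ is a polynomial ring in degree zero, $\deg x_i>0$ and $\deg y_j<0$. Then $I_+=(x)R$ and $I_-=(y)R$. Up to a shift, $\uHom_R(B,\omega^\bullet)\cong\uHom_S(B,\omega_S)$.

The only nonzero local cohomology of $\omega_S$ along $(x)$ is $H^a_{(x)}(\omega_S)$, and that of $S$ along $(y)$ is $H^b_{(y)}(S)$. They have $P$-bases
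\[
x^{-\mathbf 1-\alpha}y^{\beta}\,dx\,dy\qquad\text{and}\qquad x^{\alpha}y^{-\mathbf 1-\beta}\qquad(\alpha,\beta\ge0),
\]
with finitely many elements in each degree. The residue pairing identifies $H^a_{(x)}(\omega_S)$, as a graded $S$-module, with the graded $P$-dual of $H^b_{(y)}(S)$.

Represent $B$ by a bounded above complex $F$ of finite free graded $S$-modules, and put $K=(F\otimes_S H^b_{(y)}(S))_{-n}$. This is a complex of finite free $P$-modules. Up to shifts, $K$ computes $(R\Gamma_-B)_{-n}$ and its $P$-dual computes $(R\Gamma_+\uHom(B,\omega^\bullet))_n$. Since $P$ has finite global dimension, an acyclic complex of free $P$-modules is contractible. Hence $K$ is acyclic if and only if its dual is.
\end{proof}

\begin{lemma}\label{lem:gorenstein}
We have $\omega^\bullet\cong R[d+1]$. In particular, $R$ is Gorenstein.
\end{lemma}

\begin{proof}
Relative Kawamata--Viehweg vanishing gives $H^{>0}(X_+,L^n)=0$ for $n\ge0$ and $H^{>0}(X_-,L^n)=0$ for $n\le0$. By \eqref{eq:triangle}, $(R\Gamma_\pm R)_n=0$ whenever $\pm n\ge0$. Lemma~\ref{lem:duality} with $B=R$ gives the same vanishing for $R\Gamma_\pm\omega^\bullet$. Using \eqref{eq:triangle} again,
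\[
\omega^\bullet_n\cong H^0(X_\pm,\omega_{X_\pm}\otimes L^n)[d+1]\qquad\text{for }\pm n\ge0 .
\]
So $\omega^\bullet$ is a module placed in cohomological degree $-d-1$. A nowhere vanishing volume form on $X_+$ is an element of degree zero of this module. It is also nowhere vanishing on $X_-$, since $X_+$ and $X_-$ agree in codimension one. Multiplication by it is therefore an isomorphism from $R$ onto the module in every degree.
\end{proof}

\section{Rigidity of windows}\label{sec:rigid}

In this section we prove our main structural result. Throughout, $R$ is the Cox ring of a flop and $W\subset D(R)$ is a window for $X_+$. We assume nothing about the weights of its objects.

For $M,N\in W$, consider the natural maps
\[
H^0(N^\vee\otimes M)_0\xrightarrow{\ \alpha\ }\Hom(N,M)\xrightarrow{\ \rho\ }\Hom_{X_-}(N|_{X_-},M|_{X_-}).
\]

\begin{lemma}\label{lem:split}
The composite $\rho\alpha$ is an isomorphism.
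\end{lemma}

\begin{proof}
Since $W$ is closed under shifts and restricts fully faithfully to $X_+$, the triangle \eqref{eq:triangle} gives $(R\Gamma_+\uHom(M,N))_0=0$. Since $R$ is Gorenstein, $N^\vee$ is bounded and $N^{\vee\vee}\cong N$. So $B=N^\vee\otimes M$ lies in $D^-(R)$ and $\uHom(B,R)\cong\uHom(M,N)$. By Lemmas~\ref{lem:duality} and~\ref{lem:gorenstein}, $(R\Gamma_-B)_0=0$. Hence $B_0\to R\Gamma(X_-,B|_{X_-})$ is a quasi-isomorphism. As $X_-$ is smooth, $N|_{X_-}$ is perfect, and the target is $R\Hom_{X_-}(N|_{X_-},M|_{X_-})$. The induced map on $H^0$ is $\rho\alpha$.
\end{proof}

\begin{theorem}\label{thm:rigid}
We have $W\subset\Perf(R)$, and $W$ is a window for $X_-$.
\end{theorem}

\begin{proof}
Let $I(N,M)$ be the image of $\alpha$ and $J(N,M)$ the kernel of $\rho$. Both are two-sided ideals of $W$, and both are stable under shifts. By Lemma~\ref{lem:split},
\[
\Hom(N,M)=I(N,M)\oplus J(N,M).
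\]
Let $e_M$ be the $J$-component of $\mathrm{id}_M$. For $\varphi\colon N\to M$, both $e_M\varphi$ and $\varphi e_N$ equal the $J$-component of $\varphi$. So $e$ is an idempotent endomorphism of the identity functor of $W$ which commutes with shifts. We transport it to $D(X_+)$.

We claim that $e=0$. Since $\End(\CO_{X_+})=R_0$ is a domain, $e_{\CO}$ is $0$ or $1$. If it were $1$, the lift of $\CO_{X_+}$ to $W$ would restrict to zero on $X_-$. This is impossible, because the lift is nonzero on $U_+\cap U_-$. So $e_\CO=0$. Naturality for $\CO\to\CO_x$ then gives $e_{\CO_x}=0$ for every closed point $x$. For any $E\in D(X_+)$, the summand of $E$ cut out by $e_E$ therefore has no nonzero map to any $\CO_x[i]$, so it is zero. This proves the claim.

It follows that $J=0$, so $\alpha$ and $\rho$ are both isomorphisms. Represent $M\in W$ by a bounded above complex $F$ of finite free modules. The class $\alpha^{-1}(\mathrm{id}_M)$ comes from $M^\vee\otimes F^{\ge -n}$ for some brutal truncation $F^{\ge-n}\subset F$. Then $\mathrm{id}_M$ factors through $F^{\ge-n}$, so $M$ is perfect.

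Since $\rho$ is an isomorphism, we have a fully faithful $R_0$-linear exact functor $\Phi\colon D(X_+)\simeq W\to D(X_-)$. It remains to show that it is essentially surjective. The category $D(X_+)$ is idempotent complete, has a strong generator, and is proper over $R_0$. Hence every $R_0$-linear cohomological functor $H$ on it for which each $\bigoplus_iH(E[i])$ is finitely generated is representable \cite[Theorems 4.16 and 7.38, Corollary 4.18]{Ro}. Applying this to the functors $\Hom(\Phi(-),E')$ shows that $\Phi$ has a right adjoint.

Thus $D(X_-)$ is generated by the image of $\Phi$ and its right orthogonal. Since $\omega_{X_-}$ is trivial, Grothendieck duality for $f_-$ shows that $R\Hom(E,E')=0$ if and only if $R\Hom(E',E)=0$. The decomposition is therefore completely orthogonal. But $D(X_-)$ is indecomposable, by the argument with $\CO$ and the $\CO_x$ used above. So $\Phi$ is an equivalence.
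\end{proof}

By symmetry, $X_+$ has a window if and only if $X_-$ does. In that case we say that \emph{the flop admits a window}.

\section{Flops without windows}\label{sec:obstructions}

In \S\ref{subsec:obs} we extract two obstructions from Theorem~\ref{thm:rigid} and apply the first to vector bundles. In \S\ref{subsec:three} we use both to classify the threefold flops which admit a window.

\subsection{Two obstructions}\label{subsec:obs}

Fix a maximal ideal $\mathfrak m\subset R_0$ with completion $\wh R_0$. Let $\wh R$ and $\wh X$ be the base changes of $R$ and $X_+$ to $\wh R_0$.

We write $\HH_0$ for the zeroth Hochschild homology of dg categories over $\wh R_0$. It is functorial, it is Morita invariant, and it receives a natural map from $K_0$ \cite[\S5]{Ke}. For an ordinary linear category, it is the sum of the endomorphism rings modulo commutators.

\begin{proposition}\label{prop:obstruction}
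Suppose that the flop admits a window. Then the classes of the line bundles $L^n$, $n\in\Z$, generate:
\begin{enumerate}[(i)]
\item $K_0(\Perf\wh X)$ as an abelian group;
\item $\HH_0(\Perf\wh X)$ as an $\wh R_0$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be an object of the window which lifts a generator of $D(X_+)$. It is perfect by Theorem~\ref{thm:rigid}. Put $\wh M=M\otimes_R\wh R$. By flat base change, restriction identifies the graded endomorphism ring of $\wh M$ with that of $\wh M|_{\wh X}$, and the latter object generates $\Perf\wh X$. So the composite
\[
\operatorname{thick}(\wh M)\subset\Perf(\wh R)\longrightarrow\Perf\wh X
\]
is an equivalence. Hence the second functor is surjective on $K_0$ and on $\HH_0$.

Now $\Perf(\wh R)$ is Morita equivalent to the linear category with objects $\wh R(n)$. Each of these has endomorphism ring $\wh R_0$, which gives (ii). Since $\wh R_0$ is local, every finitely generated graded projective $\wh R$-module is a sum of modules $\wh R(n)$. This gives (i).
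\end{proof}

\begin{corollary}\label{cor:bundle}
Suppose that $X_+$ is the total space of a vector bundle on a smooth projective variety $F$, and that $L|_F$ is very ample. If the flop admits a window, then $F$ is a projective space and $L|_F=\CO(1)$.
\end{corollary}

\begin{proof}
Let $\mathfrak m$ be the image of the zero section. The composite $F\to\wh X\to F$ is the identity, so $K_0(F)$ is generated by the $[L^n]$. Write the class of a point as $\sum a_n[L^n]$. Then $\sum a_nP(m+n)=1$ for all $m$, where $P$ is the Hilbert polynomial of $(F,L)$.

Write $\sum a_nt^n=(t-1)^jq(t)$ with $q\in\Z[t^{\pm1}]$ and $q(1)\ne0$. The factor $t-1$ acts on polynomials as the difference operator. Comparing leading terms gives $j=\dim F$ and $q(1)\deg_LF=1$. So $L$ embeds $F$ as a variety of degree one.
\end{proof}

\begin{example}\label{ex:flops}
Every ample line bundle on a rational homogeneous space is very ample. In the Abuaf flop \cite{Se2}, $X_+$ is a vector bundle on a quadric threefold. In the Grassmannian flop \cite{DS} and the stratified Mukai flop, $X_+$ is a vector bundle on $\operatorname{Gr}(r,n)$, which is not a projective space for $2\le r\le n-2$. So none of these flops admits a window, for any choice of $L$. This proves Theorem~\ref{intro:examples}.

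The other side of the Abuaf flop is a vector bundle on $\P^3$, so its $K_0$ is generated by line bundles. It nevertheless has no window, by the symmetry in Theorem~\ref{thm:rigid}.
\end{example}

\subsection{Threefolds}\label{subsec:three}

Now let $d=3$. The exceptional locus of $f_+$ is a finite union of smooth rational curves. By Laufer \cite{La}, an irreducible exceptional fibre has normal bundle
\[
\CO(-1)\oplus\CO(-1),\qquad\CO\oplus\CO(-2),\qquad\text{or}\qquad\CO(1)\oplus\CO(-3).
\]
The first two cases are the flops of length one, and the third contains those of lengths $2,\dots,6$ \cite{KM}. We use the following results of Van den Bergh \cite[\S3]{VdB}.
\begin{enumerate}[label=(V\arabic*)]
\item If $L$ is globally generated, then $\CO\oplus L$ generates $D(X_+)$.
\item Taking degrees on the components $C_1,\dots,C_r$ of the fibre over $\mathfrak m$ gives an isomorphism $\Pic\wh X\cong\Z^r$.
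\item There is a tilting bundle on $\wh X$ whose endomorphism algebra $\Lambda$ is basic and finite over $\wh R_0$. Under $D(\wh X)\simeq D^b(\operatorname{mod}\Lambda)$, each $\CO_{C_i}(-1)[1]$ corresponds to a simple module.
\end{enumerate}

\begin{theorem}\label{thm:threefold}
For a threefold flop, the following are equivalent.
\begin{enumerate}[(a)]
\item The flop admits a window.
\item Every exceptional fibre is supported on one curve $C$, with $L\cdot C=1$ and with normal bundle $\CO(-1)^{\oplus2}$ or $\CO\oplus\CO(-2)$.
\item The thick subcategory generated by $R$ and $R(1)$ is a window.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a).

Assume (b). The conormal bundle of each $C$ is a sum of line bundles of nonnegative degree. The theorem on formal functions gives $H^{>0}(X_+,L^j)=0$ for $j\ge-1$, and $H^1(X_+,I_C\otimes L)=0$. The first vanishing shows that restriction is fully faithful on the subcategory in (c). The second shows that $L$ is globally generated, so restriction is essentially surjective by (V1). Thus (b) implies (c).

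Assume (a), and let $\mathfrak m$ be the image of an exceptional fibre. Taking determinants in Proposition~\ref{prop:obstruction}(i) shows that $L$ generates $\Pic\wh X$. By (V2), the fibre has a single component $C$, and $L\cdot C=1$. It remains to exclude the case $I_C/I_C^2\cong\CO(-1)\oplus\CO(3)$.

In that case, the quotient $I_C/I_C^2\to\CO_C(-1)$ defines a double curve $C_2$ with
\[
0\longrightarrow\CO_C(-1)\longrightarrow\CO_{C_2}\longrightarrow\CO_C\longrightarrow0 .
\]
We have $H^0(\CO_{C_2})=\C$, so $\mathfrak m$ annihilates $\CO_{C_2}$. Push this sequence out along a nonzero map $\CO_C(-1)\to\CO_C$ and tensor with $L^{-1}$. The result is a self-extension $Q$ of $\CO_C(-1)$ which is annihilated by $\mathfrak m$. It is not split, because $I_CQ\ne0$.

By (V3), $Q[1]$ corresponds to a nonsplit self-extension of a one-dimensional $\Lambda$-module. The action on this module is a surjective algebra homomorphism
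\[
\tau\colon\Lambda\longrightarrow\C[\epsilon]/(\epsilon^2)\qquad\text{with}\qquad\tau(\wh R_0)=\C .
\]
Since the target is commutative, $\tau$ factors through $\Lambda/[\Lambda,\Lambda]=\HH_0(\Perf\wh X)$. The ring $\Lambda$ is semiperfect, so the class in $\HH_0$ of any perfect complex is an integer combination of idempotents of $\Lambda$. The map $\tau$ sends each idempotent to $0$ or $1$. Proposition~\ref{prop:obstruction}(ii) now gives $\tau(\Lambda)\subset\C$, a contradiction.
\end{proof}

\section{Mori dream spaces}\label{sec:mds}

In \S\ref{subsec:ci} we construct windows for complete intersections. In \S\ref{subsec:example} we describe the fivefold of Theorem~\ref{intro:mds}, and in \S\ref{subsec:lifts}--\ref{subsec:end} we prove that it has no window.

\subsection{Complete intersections}\label{subsec:ci}

The next statement combines Koszul duality \cite{Is,Sh,Hi} with the windows of \cite{BFK}. No condition on the weights of the equations is needed, because a smooth quotient is a union of connected components of a critical locus.

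\begin{proposition}\label{prop:ci}
Let a torus $G$ act linearly on $\A^n$, and let $\Spec R\subset\A^n$ be cut out by a homogeneous regular sequence $f_1,\dots,f_c$. Let $\chi$ be a character such that $Z=(\Spec R)^{\mathrm{ss}}(\chi)$ is smooth. Then $X=[Z/G]$ has a window in $D(R)$.
\end{proposition}

\begin{proof}
Let $G$ act on $\A^n\times\A^c$ so that $w=\sum p_jf_j$ is invariant, where the $p_j$ are the coordinates on $\A^c$. Let a further $\Gm$ scale the $p_j$. For an invariant open set $Y'$, write $\MF(Y')$ for the derived category of $G\times\Gm$-equivariant factorizations of $w$ on $Y'$.

Put $Y_1=(\A^n)^{\mathrm{ss}}(\chi)\times\A^c$. By \cite{Is,Sh,Hi} there are equivalences
\[
D(R)\simeq\MF(\A^{n+c}),\qquad D(X)\simeq\MF(Y_1),
\]
compatible with restriction. Put $Y=(\A^{n+c})^{\mathrm{ss}}(\chi)$, which contains $Y_1$. Applying \cite[\S3]{BFK} to each unstable stratum in turn gives a fully faithful exact section $\sigma$ of $\MF(\A^{n+c})\to\MF(Y)$. Since $D(R)$ is idempotent complete, $\sigma$ extends to the idempotent completion of $\MF(Y)$.

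As $Z$ is smooth, the $df_j$ are linearly independent along $Z$. So the critical locus of $w$ on $Y_1$ is $Z\times0$. This is closed in $Y$, since it equals $Y\cap\{p=f=0\}$. Let $Y_2$ be its complement in $Y$. Then $Y=Y_1\cup Y_2$, and $\MF(Y_1\cap Y_2)=0$ because $w$ has no critical points there. By the Mayer--Vietoris sequence, $\MF(Y)\to\MF(Y_1)\times\MF(Y_2)$ is fully faithful.

Every object of $\MF(Y)$ thus carries the idempotent $(\mathrm{id},0)$. The summands it cuts out form a triangulated subcategory of the idempotent completion, which restricts fully faithfully to $\MF(Y_1)$. This restriction is essentially surjective, because $D(R)\to D(X)$ is. The image of this subcategory under $\sigma$ is a window.
\end{proof}

\subsection{A fivefold of Picard rank two}\label{subsec:example}

Let $V$ be a four-dimensional symplectic vector space, and let $\bigwedge^2_0V\subset\bigwedge^2V$ be the kernel of the symplectic form. Let $S$ be the polynomial ring of $\bigwedge^2_0V\times V$, and let $A$ be the quotient of $S$ with
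\[
\Spec A=\{(\xi,v)\ :\ \xi\wedge\xi=0,\ \xi\wedge v=0\}.
\]
These five equations are the Pfaffians of $\xi+v\wedge e_0\in\bigwedge^2(V\oplus\C e_0)$. So $\Spec A$ is the cone over the hyperplane section of $\operatorname{Gr}(2,5)$ defined by a form of rank four, and this section is smooth. Thus $A$ is a normal domain of dimension six with an isolated singularity. Bigraded by the degrees in $\xi$ and $v$, it has the Buchsbaum--Eisenbud resolution \cite{BE}
\begin{equation}\label{eq:BE}
\begin{split}
0\to S(-3,-2)&\to S(-1,-2)\oplus\bigl(V\otimes S(-2,-1)\bigr)\\
&\to S(-2,0)\oplus\bigl(V\otimes S(-1,-1)\bigr)\to S .
\end{split}
\end{equation}
In particular $A$ is Gorenstein, with $\omega_A\cong A(-2,-2)$.

For the rest of the paper, let $R=A[u]$, graded by $\Z^2$ with
\[
\deg\xi=(1,0),\qquad\deg v=(-1,1),\qquad\deg u=(0,1).
\]
We call this the \emph{class grading}. Let
\[
X=\{(\xi,v,u)\in\Spec R\ :\ \xi\ne0,\ (v,u)\ne0\}/\Gm^2 .
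\]
A nonzero $\xi$ defines a Lagrangian plane in $V$, and $\xi\wedge v=0$ says that $v$ lies in this plane. So $X$ is the bundle of lines in $\CS(-1)\oplus\CO$ over the Lagrangian Grassmannian $\operatorname{LG}(2,4)$, where $\CS$ is the tautological bundle. It compactifies one side of the Abuaf flop.

The locus removed from $\Spec R$ has codimension two, and the class grading identifies $\Z^2$ with $\Pic X$. Since $R$ is normal, it is the Cox ring of $X$. The class $-K_X=(0,3)$ is base point free and big, so $X$ is weak Fano.

We also write $\CS$ for the pullback of $\CS$ to $X$. It is exceptional, because the spinor bundle on the quadric threefold $\operatorname{LG}(2,4)$ is exceptional \cite{Ka}.

\begin{theorem}\label{thm:mds}
There is no $M\in D(R)$ such that $M|_X\cong\CS$ and $\Ext^i(M,M)=0$ for $i=1$ and for all $i\gg0$. In particular, $X$ has no window in $D(R)$.
\end{theorem}

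We suppose that such an $M$ exists, and reach a contradiction in \S\ref{subsec:end}.

\subsection{Gradings on the lift}\label{subsec:lifts}

Let $T=\Gm^5$ act on $\Spec R$ by
\[
(x,y,t_1,t_2,s)\cdot(\xi,v,u)=(x\,t\xi,\ y\,tv,\ su).
\]
Here $t=(t_1,t_2)$ lies in a maximal torus of $\operatorname{Sp}(V)$, and acts on a basis $e_{\pm1},e_{\pm2}$ by $te_{\pm i}=t_i^{\pm1}e_{\pm i}$. The resulting $\Z^5$-grading of $R$ refines the class grading. The next lemma is the familiar fact that rigid objects are gradable; compare \cite{KMV}.

\begin{lemma}\label{lem:gradable}
The object $M$ is represented by a complex of $\Z^5$-graded modules.
\end{lemma}

\begin{proof}
We refine the grading by one copy of $\Z$ at a time. Suppose that $R$ is graded by $H\oplus\Z$, where the $H$-grading refines the class grading. Suppose that $M$ is represented by a bounded above complex $(F,\partial)$ of finite free $H$-graded modules.

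Let $\theta$ be the Euler derivation of the new $\Z$-grading. Choose homogeneous bases of the $F^i$, and let $\nabla$ apply $\theta$ to the coordinates. Then $[\nabla,\partial]$ is an $R$-linear chain map $F\to F[1]$ of $H$-degree zero. Its class lies in a summand of $\Ext^1(M,M)=0$, so it equals $[h,\partial]$ for an $R$-linear $h$ of $H$-degree zero.

The operator $\nabla'=\nabla-h$ commutes with $\partial$ and satisfies $\nabla'(rm)=\theta(r)m+r\nabla'm$. It preserves the $H$-graded pieces of each $F^i$, which are finite-dimensional. Choose a function $\nu\colon\C\to\Z$ with $\nu(\lambda+1)=\nu(\lambda)+1$. Placing the generalized $\lambda$-eigenspace of $\nabla'$ in degree $\nu(\lambda)$ gives the required grading.
\end{proof}

Fix such a grading and put $N=M\otimes_RR/(u-1)$. This is a bounded complex of $\Z^4$-graded $A$-modules.

\begin{lemma}\label{lem:diagonal}
For $i\gg0$, the module $H^{-i}(N\otimes_AN^\vee)$ vanishes in every bidegree $(a,a)$.
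\end{lemma}

\begin{proof}
Write $(a,b,e)$ for the degrees in $\xi$, $v$ and $u$. The corresponding class degree is $(a-b,b+e)$. Put $B_i=H^{-i}(M\otimes_RM^\vee)$. Since $u-1$ is a nonzerodivisor on graded modules,
\[
H^{-i}(N\otimes_AN^\vee)=B_i/(u-1)B_i.
\]
From a minimal free resolution of $M$, we obtain a constant $\kappa$ such that $B_i$ lives in degrees with $e\ge-\kappa$ and $a+b+e\ge i-\kappa$.

For $i\gg0$, the module $B_i$ is supported on the singular line $\xi=v=0$, so it is finite over $\C[u]$. The ring $R$ is Gorenstein of dimension seven. By duality, $\uExt^p(B_i,R)=0$ unless $p=6$ or $7$, and $\uExt^6(B_i,R)$ is the $\C[u]$-dual of $B_i$ with degrees lowered by $(2,2,0)$. The spectral sequence for $\uHom(M\otimes M^\vee,R)\cong\uHom(M,M)$ therefore gives a surjection
\[
\uExt^{i+6}(M,M)\longrightarrow\uExt^6(B_i,R)\qquad(i\gg0).
\]

Suppose that $B_i/(u-1)B_i$ is nonzero in bidegree $(a,a)$. Then $B_i$ has a free $\C[u]$-summand generated in some degree $(a,a,e)$. So $\uExt^6(B_i,R)$ is nonzero in degree $(-a-2,-a-2,e')$ for every $e'\ge-e$. We have $2(a+e)\ge i-2\kappa$, so for $i\gg0$ we may take $e'=a+2$. This degree has class degree zero, which contradicts $\Ext^{i+6}(M,M)=0$.
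\end{proof}

\subsection{The Hilbert series of the lift}\label{subsec:hilbert}

We write Hilbert series of complexes, with the usual signs, in the variables $x,y,t_1,t_2$. Let $K$ and $K_A$ be the Laurent polynomials which give the classes of $N$ and $A$ in terms of free $S$-modules. A bar denotes inversion of all four variables. Put
\[
\br{w}=w+w^{-1},\qquad z=xy,\qquad\gamma=\br{t_1}+\br{t_2}.
\]
From \eqref{eq:BE} we read off $K_A=(1-x)g$, where
\[
g=1+x-\gamma xy+xy^2+x^2y^2=z\bigl(\br y+\br z-\gamma\bigr).
\]

\begin{proposition}\label{prop:divides}
The Laurent polynomial $K$ is divisible by $g$.
\end{proposition}

\begin{proof}
We first compute the Hilbert series $\mathsf H$ of $N\otimes_AN^\vee$. The weights of $\bigwedge^2_0V$ are $1$ and $t_1^{\pm1}t_2^{\pm1}$. Hence $A$ has Hilbert series $\mathsf H_A=g/(z^2\Pi)$, where
\[
\Pi=\bigl(\br x-\br{t_1t_2}\bigr)\bigl(\br x-\br{t_1/t_2}\bigr)\bigl(\br y-\br{t_1}\bigr)\bigl(\br y-\br{t_2}\bigr).
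\]
Put $f=K/K_A$, so that $\mathsf H_N=f\mathsf H_A$. Up to a fixed twist and shift, duality over $A$ is duality over $S$, so $\mathsf H_{N^\vee}=\bar f\mathsf H_A$. Tensoring a minimal free resolution of $N$ with $N^\vee$ gives $\mathsf H=f\bar f\mathsf H_A$, as Laurent series in $x$ and $y$. Since $\bar g=g/z^2$, this reads
\[
\mathsf H=\frac{\Psi}{g},\qquad\text{where}\quad\Psi=\frac{K\bar K}{(2-\br x)\Pi}.
\]

Let $\Delta(z)$ be the sum of the terms $x^ay^a$ of $\mathsf H$. By Lemma~\ref{lem:diagonal}, only finitely many cohomology modules of $N\otimes_AN^\vee$ contribute to it. The diagonal part of each is a finite module over the finitely generated algebra $\bigoplus_aA_{(a,a)}$. So $\Delta$ is a rational function of $z$, for every value of $t$.

Now fix $t_1,t_2$ on the unit circle with $0<\gamma<4$. We use the coordinates $(y,z)$. Let $\Sigma$ be the curve $\br y+\br z=\gamma$. As a quadratic equation for $y$, it has discriminant
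\[
z^{-2}\bigl(z^2-(\gamma+2)z+1\bigr)\bigl(z^2-(\gamma-2)z+1\bigr),
\]
which is not a square in $\C(z)$. So $\Sigma$ is an irreducible double cover of the $z$-line, with involution $y\mapsto y^{-1}$.

We compute $\Delta$ by the classical residue method for diagonals \cite{Fu}. For small $\delta>0$ and sufficiently small $z\ne0$,
\[
\Delta(z)=\frac1{2\pi i}\oint_{|y|=\delta}\mathsf H\,\frac{dy}y .
\]
The possible poles inside the contour are $y=0$, $y=z$, $y=zt_1^{\pm1}t_2^{\pm1}$, and the small root $y_0(z)$ of the equation of $\Sigma$. The residues at all but the last are rational functions of $z$. Therefore the last residue,
\[
\frac{\Psi(y_0,z)}{z\,(y_0-y_0^{-1})},
\]
is also rational in $z$. It is thus invariant under the involution of $\Sigma$, which means that
\begin{equation}\label{eq:anti}
\Psi(y,z)+\Psi(y^{-1},z)=0\qquad\text{on }\Sigma .
\end{equation}

We now determine the sign of $\Psi$. For an indeterminate $\lambda$ we have
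\[
\bigl(\lambda-\br{zy}\bigr)\bigl(\lambda-\br{z/y}\bigr)=\lambda^2-\br y\br z\lambda+\br y^2+\br z^2-4,
\]
and likewise with $(t_1,t_2)$ in place of $(z,y)$. On $\Sigma$ we have $\br y+\br z=\br{t_1}+\br{t_2}$. So the polynomial for $(t_1,t_2)$ minus that for $(z,y)$ equals
\[
\bigl(\br y\br z-\br{t_1}\br{t_2}\bigr)(\lambda+2)=-\bigl(\br y-\br{t_1}\bigr)\bigl(\br y-\br{t_2}\bigr)(\lambda+2).
\]
Setting $\lambda=\br x=\br{z/y}$, we find that on $\Sigma$
\[
(2-\br x)\Pi=-\bigl(4-\br x^2\bigr)\bigl(\br y-\br{t_1}\bigr)^2\bigl(\br y-\br{t_2}\bigr)^2 .
\]
This has only finitely many zeros on $\Sigma$, since $x$ and $y$ are nonconstant there.

Because $0<\gamma<4$, the curve $\Sigma$ has infinitely many points with $|y|=|z|=1$, and the involution preserves this set. At such a point $K\bar K=|K|^2$, since $K$ has integer coefficients. At all but finitely many of them the denominator of $\Psi$ is negative. So both terms of \eqref{eq:anti} are nonpositive there, and hence zero. Thus $K$ vanishes at infinitely many points of $\Sigma$, and so on all of $\Sigma$.

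Finally, divide $K$ by $yg/z=y^2+(\br z-\gamma)y+1$. The remainder has the form $r_0+r_1y$, where $r_0$ and $r_1$ are Laurent polynomials in $z,t_1,t_2$. We have shown that they vanish for a Zariski dense set of values of $t$. So they are zero.
\end{proof}

\subsection{Conclusion}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
By Proposition~\ref{prop:divides}, $f=K/K_A$ is a Laurent polynomial divided by $1-x$. Consider the points $p_\pm=(e_{\pm1}\wedge e_{\pm2},0)$ of $\Spec A$. In the subtorus $s=1$ of $T$, their stabilizers are
\[
T_\pm=\{x=(t_1t_2)^{\mp1}\}.
\]

The restriction of $K$ to $T_\pm$ is the character of $N\otimes_S\C(p_\pm)$. We have
\[
N\otimes_S\C(p_\pm)=N\otimes_A\bigl(A\otimes_S\C(p_\pm)\bigr),
\]
and $A$ is smooth at $p_\pm$. So $K|_{T_\pm}$ is the product of $K_A|_{T_\pm}$ and the character of $N\otimes_A\C(p_\pm)$. Setting $y=0$ gives $K_A=1-x^2$, so $K_A|_{T_\pm}\ne0$. Hence $f|_{T_\pm}$ is the character of $N\otimes_A\C(p_\pm)$, which is the fibre of $M$ at $(p_\pm,1)$.

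These two points lie over $X$, where $M$ restricts to $\CS$ with some $T$-equivariant structure. Since $\End(\CS)=\C$, this structure differs from the natural one by a character $\psi$ of $T$. The two fibres therefore have characters
\[
\psi\cdot(t_1+t_2)\qquad\text{and}\qquad\psi\cdot(t_1^{-1}+t_2^{-1}).
\]
The element $\tau=(x,y,t_1,t_2)=(-1,1,2,-\tfrac12)$ lies in both $T_+$ and $T_-$, and $f$ is regular at $\tau$. So both characters take the value $f(\tau)$ at $\tau$. But their values are $\tfrac32\psi(\tau)$ and $-\tfrac32\psi(\tau)$, a contradiction.

Since $\CS$ is exceptional, its lift to a window would be an object $M$ of the kind just excluded. So $X$ has no window.
\end{proof}

\end{document}
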